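\documentclass[10pt, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm, mathrsfs, cite, hyperref}
\numberwithin{equation}{section}

\let\Im=\undefined\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sch}{\mathscr{S}}
\newcommand{\jt}{\langle t\rangle}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Determining slowly decaying nonlocal nonlinearities]{Determination of slowly decaying nonlocal nonlinearities from the scattering map}
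\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that small-data scattering determines the convolution kernel of a Hartree equation in every dimension, provided the kernel is locally integrable and decays like $|x|^{-\gamma}$ for some $\gamma>0$. No symmetry or smoothness is assumed, and measures are allowed. For long-range kernels, such as the Coulomb potential, we use a modified scattering map, which we construct in this generality. In dimensions two and higher, it is enough to know the intensity of the outgoing wave at a single frequency.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the inverse scattering problem for the Hartree equation
\begin{equation}\label{nls}
(i\partial_t+\Delta)u=(K\ast|u|^2)u
\end{equation}
on $\R_t\times\R^d_x$, in any dimension $d\geq1$. The unknown is the real kernel $K$. We ask only that its averages over large regions tend to zero at some power rate.

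\begin{definition}[Admissible kernels]\label{D:admissible}
For a real tempered distribution $K$ on $\R^d$ and $R\geq1$, let
\[
\omega_K(R):=\sup_{x,\xi\in\R^d}\biggl|\int K(Ry)\,e^{-i\xi\cdot y}e^{-|y-x|^2/4}\,dy\biggr|.
\]
We call $K$ \emph{admissible with parameter $\gamma>0$} if there is $M>0$ such that $\omega_K(R)\leq MR^{-\gamma}$ for all $R\geq1$. We call it \emph{short-range} if, in addition, $d\geq2$ and $\int_1^\infty\omega_K(R)\,dR<\infty$.
\end{definition}

A signed measure obeying $|K|(B(x,R))\lesssim R^{d-\gamma}$ for all $x\in\R^d$ and $R\geq1$ is admissible with parameter $\gamma$, as one sees by covering $\R^d$ with balls of radius $R$. This includes finite measures, functions in $L^p$ with $1\leq p<\infty$, and all locally integrable functions satisfying
\begin{equation}\label{pointwise}
|K(x)|\lesssim|x|^{-\gamma}\qtq{for large $|x|$, where}0<\gamma<d.
\end{equation}
By Plancherel's theorem, a kernel with $\widehat K\in L^\infty$ is admissible with parameter $d$. Thus singular integrals, such as the dipolar interaction, are also allowed.

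For short-range kernels, in particular when $d\geq2$ and $\gamma>1$, Theorem~\ref{T:short} provides an ordinary scattering map $u_-\mapsto u_+$. When $\gamma\leq1$, solutions need not be asymptotically free \cite{Glassey, HT}, and a phase correction is required. Theorem~\ref{T:long} provides a \emph{modified} scattering map for every admissible kernel. Both maps are defined near zero in a Banach space $X^1$ of Schwartz functions, introduced in Section~\ref{S:notation}. Our main result is that either map determines $K$.

\begin{theorem}\label{T}
Let $d\geq1$ and let $K_1,K_2$ be admissible, with arbitrary positive parameters. If $d=2$, assume that $K_1-K_2$ is a measure in a neighborhood of the origin. Let $\S_j$ be either the modified scattering map of $K_j$ or, if $K_j$ is short-range, its ordinary scattering map. Let $\mathcal B\subset X^1$ be a ball about zero on which both maps are defined.
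\begin{itemize}
\item[(i)] If $\S_1=\S_2$ on $\mathcal B$, then $K_1=K_2$.
\item[(ii)] If $d\geq2$, the same conclusion follows from the weaker hypothesis
\[
\bigl|\widehat{\S_1\varphi}(0)\bigr|=\bigl|\widehat{\S_2\varphi}(0)\bigr|\qtq{for all}\varphi\in\mathcal B.
\]
\end{itemize}
\end{theorem}

The extra hypothesis for $d=2$ is automatic for locally integrable kernels and for measures. For these, the theorem holds in all dimensions and for all $\gamma>0$. It fails at $\gamma=0$: a constant kernel multiplies the free solution by a time-dependent phase, which the phase correction removes.

The recovery of a nonlinearity from scattering data goes back to Strauss \cite{Strauss} and was developed by Weder \cite{Weder}, among many others. Very general local nonlinearities were treated by Killip, Murphy, and Vi\c{s}an \cite{KMV}. Chen and Murphy \cite{CM} recovered a local nonlinearity in one dimension from a modified scattering map; see also \cite{Xie}. For convolution nonlinearities, we mention the work of Watanabe \cite{Watanabe}, of Sasaki and Watanabe \cite{SW}, and of Sasaki \cite{Sasaki}, who determined exponentially decaying kernels in three dimensions.

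The closest results are due to Campos, Killip, Murphy, and Vi\c{s}an. They assume
\begin{equation}\label{old}
d\geq3\qtq{and}|K(x)|\lesssim|x|^{-2}+|x|^{-c}\qtq{for some}2\leq c<d.
\end{equation}
In \cite{CKMV1} they proved that the scattering map determines $K$ when $K$ is radial. In \cite{CKMV2} they removed the radial assumption, using fast wave packets to recover the X-ray transform of $K$.

Theorem~\ref{T} contains both results (see Remark~\ref{R:compare}). It lowers the required decay from $|x|^{-2}$ to an arbitrary negative power, adds the dimensions $d=1,2$, permits more singular kernels, and for $d\geq2$ uses only one nonnegative number from each outgoing wave. To our knowledge, it is the first uniqueness theorem for a general class of long-range kernels. The X-ray transform is not available in this range, since $|x|^{-\gamma}$ is not integrable along lines when $\gamma\leq1$.

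The proof has two parts. The first is the construction of the modified scattering map. We split the solution into an amplitude and a phase, make the phase solve a Hamilton--Jacobi equation, and use analyticity to absorb the loss of derivatives. These ideas, together with the use of iterated phase corrections for $\gamma\leq\frac12$, come from work on power kernels by Hayashi, Kaikina, and Naumkin \cite{HKN, HN} and by Ginibre and Velo \cite{GV2, GV3}; see also \cite{YY}. We need a version that allows rough kernels and connects $t=-\infty$ to $t=+\infty$. We obtain it as a convergent series in the incoming state, by applying Cauchy--Kovalevskaya estimates (cf.\ \cite{Nirenberg}) after a lens transform.

The second part begins, as in \cite{CKMV1, CKMV2}, with the Born approximation and polarization. We evaluate the cubic term at frequency zero, where the phase correction contributes only a multiple of $\widehat\varphi(0)$. For $d\geq2$, what remains is an integral of $\widehat K(p)+\widehat K(q)$ over the familiar four-wave resonances $p\perp q$. An expansion in spherical harmonics then recovers $\widehat K$ away from the origin.

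Two qualifications should be made. First, a phase correction involves a normalization. For $d\geq2$ our result is insensitive to this choice, while for $d=1$ a choice must be fixed; see Remark~\ref{R:phase}. Second, for planar kernels that are not measures, we prove only that $K_1-K_2$ is homogeneous of degree $-2$ and changes sign under rotation by a right angle. An example is the Davey--Stewartson multiplier $(\xi_1^2-\xi_2^2)/|\xi|^2$, for which $\widehat K(p)+\widehat K(q)$ vanishes whenever $p\perp q$. Such degeneracies are known from the work of Zakharov and Schulman \cite{ZS}. We do not know whether higher-order terms always detect these kernels.

Section~\ref{S:notation} sets up the lens transform and the function spaces. Section~\ref{S:scatter} constructs the scattering maps and derives the Born approximation. Section~\ref{S:localized} evaluates the Born term on frequency-localized data, and Section~\ref{S:proof} proves Theorem~\ref{T}.

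\section{Notation and preliminaries}\label{S:notation}

We write $A\lesssim B$ if $A\leq CB$ for a constant $C$, and $A\sim B$ if $A\lesssim B\lesssim A$. We set $\langle f,g\rangle=\int\bar fg$ and $\jt=(1+t^2)^{1/2}$. The bilinear pairing of a distribution $m$ with a test function $F$ is $(m,F)$. Schwartz space is denoted by $\Sch$, and $|f|_\Sch$ stands for a continuous seminorm on $\Sch$ that may change from line to line. The Fourier transform is
\[
\F f(\xi)=\widehat f(\xi)=(2\pi)^{-d/2}\int e^{-ix\cdot\xi}f(x)\,dx.
\]

Throughout, $t\in\R$ and $\tau\in I:=(-\frac\pi2,\frac\pi2)$ are related by $t=\tan\tau$, so that $\jt=\sec\tau$. Let $H=-\Delta+\frac14|y|^2$ and
\[
[\mathcal L_tw](x):=\jt^{-d/2}\exp\bigl\{\tfrac{it|x|^2}{4\jt^2}\bigr\}\,w\bigl(\tfrac{x}{\jt}\bigr).
\]
This is the lens transform (see \cite{Tao}), which is unitary on $L^2$. Mehler's formula gives
\begin{equation}\label{mehler}
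e^{it\Delta}=\mathcal L_te^{-i\tau H}\qtq{and}\widehat f(\xi)=(\pm2i)^{d/2}\bigl[e^{\mp i\pi H/2}f\bigr](\pm2\xi).
\end{equation}
Consequently, $u(t)=\mathcal L_tw(\tau)$ solves \eqref{nls} if and only if
\begin{equation}\label{lens}
i\partial_\tau w=Hw+(\kappa\ast|w|^2)w,\qtq{where}\kappa(\tau,y):=\sec^2\!\tau\;K(y\sec\tau).
\end{equation}
The operators $e^{-i\tau H}$ are bounded on $\Sch$ uniformly in $\tau$, because the norms $\|H^nf\|_{L^2}$ generate its topology.

Let $\psi(y)=e^{-|y|^2/4}$. For $z=(x,\xi)\in\R^{2d}$, put $g_z(y)=e^{i\xi\cdot y}g(y-x)$ and $|z|^2=|x|^2+4|\xi|^2$. For $0\leq\sigma\leq1$, let $X^\sigma$ and $Y^\sigma$ be the spaces of tempered distributions with finite norms
\[
\|f\|_{X^\sigma}:=\int|\langle\psi_z,f\rangle|\,e^{\sigma|z|}\,dz,\qquad
\|V\|_{Y^\sigma}:=\int\sup_x|\langle\psi_{(x,\xi)},V\rangle|\,e^{2\sigma|\xi|}\,d\xi.
\]
These are weighted versions of the modulation spaces $M^1$ and $M^{\infty,1}$; see \cite{Grochenig}, and \cite{Bhimani} for the use of modulation spaces in Hartree equations with a harmonic potential. They are Banach spaces, and the inversion formula
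\begin{equation}\label{inversion}
f=c_d\int\langle\psi_z,f\rangle\,\psi_z\,dz
\end{equation}
holds. We have continuous embeddings $\Sch\subset X^0\subset L^2$ and $Y^0\subset C\cap L^\infty$, as well as $\|\widehat f\|_{L^\infty}\lesssim\|f\|_{X^0}$. For $\sigma>0$, the space $X^\sigma$ embeds continuously in $\Sch$. It is dense there, since it contains the Hermite functions.

\begin{lemma}\label{L:spaces}
The following hold uniformly for $\sigma\in[0,1]$ and $R\geq1$.
\begin{itemize}
\item[(i)] The group $e^{-i\tau H}$ is isometric and strongly continuous on $X^\sigma$.
\item[(ii)] $\|Vf\|_{X^\sigma}\lesssim\|V\|_{Y^\sigma}\|f\|_{X^\sigma}$ and $\|VV'\|_{Y^\sigma}\lesssim\|V\|_{Y^\sigma}\|V'\|_{Y^\sigma}$.
\item[(iii)] $|\langle f,K(R\,\cdot)\rangle|\lesssim\omega_K(R)\|f\|_{X^0}$ and
\[
\|K(R\,\cdot)\ast(f\bar g)\|_{Y^\sigma}\lesssim\omega_K(R)\|f\|_{X^\sigma}\|g\|_{X^\sigma}.
\]
\item[(iv)] If $\sigma<\sigma'\leq1$ and $Z\in\{X,Y\}$, then $\|\nabla f\|_{Z^\sigma}\lesssim(\sigma'-\sigma)^{-1}\|f\|_{Z^{\sigma'}}$.
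\end{itemize}
\end{lemma}

\begin{proof}
If $g$ is a polynomial times $e^{-\beta|y|^2}$ with $\beta>0$, then $|\langle\psi_{z'},g_z\rangle|\lesssim e^{-c|z-z'|^2}$ for some $c>0$. In particular, $\|\psi_z\|_{X^\sigma}\lesssim e^{\sigma|z|}$. Expanding $g_z$ by \eqref{inversion}, we also find
\begin{equation}\label{window}
|\langle g_z,f\rangle|\lesssim\int e^{-c|z-z'|^2}|\langle\psi_{z'},f\rangle|\,dz'.
\end{equation}
Hence replacing $\psi$ by $g$ in the definition of $\|\cdot\|_{X^\sigma}$, $\|\cdot\|_{Y^\sigma}$, or $\omega_K$ increases that quantity by at most a constant factor.

The function $e^{-i\tau H}\psi_z$ is a unimodular multiple of $\psi_{z(\tau)}$, where $z(\tau)$ is obtained by rotating $(x,2\xi)$ through the angle $\tau$. This gives the isometry in (i). Strong continuity follows from \eqref{inversion} and dominated convergence.

For (ii) and (iii) we use the identity
\begin{equation}\label{product}
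\psi_z\overline{\psi_{z'}}=e^{-|x-x'|^2/8}\,(\psi^2)_{(\frac{x+x'}2,\,\xi-\xi')}.
\end{equation}
It shows that $|\langle\psi_{z'},V\psi_z\rangle|\leq e^{-|x-x'|^2/8}\sup_{y}|\langle(\psi^2)_{(y,\xi'-\xi)},V\rangle|$. Since $|z'|\leq|z|+|x-x'|+2|\xi-\xi'|$, we get $\|V\psi_z\|_{X^\sigma}\lesssim e^{\sigma|z|}\|V\|_{Y^\sigma}$. The first bound in (ii) now follows from \eqref{inversion}. The second follows from \eqref{window} and
\[
\langle\psi_{(x,\xi)},VV'\rangle=(2\pi)^{-d}\int\langle(\psi^{1/2})_{(x,\xi-\eta)},V\rangle\,\langle(\psi^{1/2})_{(x,\eta)},V'\rangle\,d\eta.
\]

The first bound in (iii) is immediate from \eqref{inversion}. For the second, note that the convolution of $\psi_{(x'',\eta)}$ with $(\psi^2)_{(y,\zeta)}$ equals $Ce^{-|\eta-\zeta|^2/3}$ times a unimodular multiple of a phase-space translate of $e^{-|\cdot|^2/6}$, as one checks by taking Fourier transforms. Thus \eqref{product} gives
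\[
\bigl|\langle\psi_{(x'',\eta)},K(R\,\cdot)\ast(\psi_z\overline{\psi_{z'}})\rangle\bigr|\lesssim\omega_K(R)\,e^{-|\eta-(\xi-\xi')|^2/3}.
\]
Hence $\|K(R\,\cdot)\ast(\psi_z\overline{\psi_{z'}})\|_{Y^\sigma}\lesssim\omega_K(R)e^{\sigma|z|+\sigma|z'|}$, and we conclude by applying \eqref{inversion} to $f$ and $g$.

Finally, $\langle\psi_z,\partial_jf\rangle=i\xi_j\langle\psi_z,f\rangle-\langle(\partial_j\psi)_z,f\rangle$. So (iv) follows from \eqref{window} and the bound $|\xi|\leq(\sigma'-\sigma)^{-1}e^{2(\sigma'-\sigma)|\xi|}$.
\end{proof}

Choosing $\sigma'=\sigma+\frac{1-\sigma}{n+2}$ in (iv), we obtain the following Cauchy estimate, uniformly for integers $n\geq0$:
\begin{equation}\label{cauchy}
\sup_{0\leq\sigma<1}(1-\sigma)^{n+1}\|\nabla f\|_{Z^\sigma}\lesssim(n+1)\sup_{0\leq\sigma<1}(1-\sigma)^n\|f\|_{Z^\sigma}.
\end{equation}

Time integrals below are taken in the sense of distributions; the norms of $X^\sigma$ and $Y^\sigma$ obey Minkowski's inequality for such integrals. If $f,g\in C(I;X^0)$, then $\kappa\ast(f\bar g)$ is jointly continuous in $(\tau,y)$, because $R\mapsto K(R\,\cdot)$ is weakly continuous and, by (iii), bounded in the dual of $X^0$.

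\section{Small-data scattering and the Born approximation}\label{S:scatter}

We begin with short-range kernels, for which no phase correction is needed.

\begin{theorem}\label{T:short}
Let $K$ be short-range and let $\sigma\in[0,1]$. For all sufficiently small $\varphi\in X^\sigma$, there is a unique solution $u$ of \eqref{nls} such that $\sup_t\|e^{-it\Delta}u(t)\|_{X^\sigma}\leq2\|\varphi\|_{X^\sigma}$ and $e^{-it\Delta}u(t)\to\varphi$ in $X^\sigma$ as $t\to-\infty$. Moreover, $e^{-it\Delta}u(t)$ converges in $X^\sigma$ to some $u_+$ as $t\to+\infty$.
\end{theorem}

\begin{proof}
By \eqref{mehler}, $e^{-it\Delta}u(t)=e^{i\tau H}w(\tau)$. We must therefore solve
\begin{equation}\label{duhamel}
w(\tau)=e^{-i\tau H}\varphi-i\int_{-\pi/2}^\tau e^{-i(\tau-s)H}\bigl[(\kappa\ast|w|^2)w\bigr](s)\,ds.
\end{equation}
By Lemma~\ref{L:spaces}, the trilinear operator on the right is bounded on $C(\bar I;X^\sigma)$, with norm at most a constant times
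\[
\int_I\sec^2\!\tau\;\omega_K(\sec\tau)\,d\tau=\int_\R\omega_K(\jt)\,dt<\infty.
\]
The contraction mapping principle gives $w$, and $u_+=e^{i\pi H/2}w(\frac\pi2)$.
\end{proof}

Now let $K$ be any admissible kernel. After decreasing its parameter, we may assume
\begin{equation}\label{gamma}
0<\gamma<1\qtq{and}1/\gamma\notin\mathbb Z.
\end{equation}
We fix one such $\gamma$; Theorem~\ref{T} holds for every choice. Let $N=\lfloor1/\gamma\rfloor$.

Write $\A_\Phi a:=2\nabla\Phi\cdot\nabla a+(\Delta\Phi)a$. If $\Phi$ is real, a direct computation shows that $w=e^{-i\Phi}a$ solves \eqref{lens} whenever
\begin{equation}\label{system}
\partial_\tau\Phi=|\nabla\Phi|^2+\kappa\ast|a|^2\qtq{and}\partial_\tau a=-iHa+\A_\Phi a.
\end{equation}
We solve this system by series $a=\sum_{k\geq0}a_k$ and $\Phi=\sum_{k\geq1}\Phi_k$. Given $\varphi\in X^1$, set $a_0(\tau)=e^{-i\tau H}\varphi$ and, for $k\geq1$,
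\begin{equation}\label{recursion}
\begin{aligned}
\Phi_k(\tau)&=\int_{\tau_k}^\tau E_k(s)\,ds,&E_k&=\sum_{i+j=k}\nabla\Phi_i\cdot\nabla\Phi_j+\kappa\ast\sum_{i+j=k-1}a_i\overline{a_j},\\
a_k(\tau)&=\int_{-\pi/2}^\tau e^{-i(\tau-s)H}F_k(s)\,ds,\quad&F_k&=\sum_{i+j=k}\A_{\Phi_i}a_j.
\end{aligned}
\end{equation}
Here $\Phi_0=0$, and
\[
\tau_k=0\qtq{if}k\leq N,\qquad\tau_k=-\tfrac\pi2\qtq{if}k>N.
\]
This choice reflects the fact that the first $N$ phases may diverge as $t\to-\infty$. Each $\Phi_k$ is real. The first is a correction of the type introduced by Dollard \cite{Dollard}:
\[
\Phi_1(\tau,y)=\int_0^t\bigl[K\ast|e^{is\Delta}\varphi|^2\bigr](\langle s\rangle y)\,ds.
\]

\begin{theorem}\label{T:long}
Let $K$ be admissible with parameter $\gamma$ satisfying \eqref{gamma}. For all sufficiently small $\varphi\in X^1$, the series for $a$ converges in $C(\bar I;X^{1/2})$ and the series for $\Phi$ converges in $Y^{1/2}$, locally uniformly on $I$. The function $u(t)=\mathcal L_t[e^{-i\Phi(\tau)}a(\tau)]$ is a global solution of \eqref{nls}. Set
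\[
\Theta(t,x)=\Phi\bigl(\tau,\tfrac x\jt\bigr),\qquad u_-=\varphi,\qquad u_+=e^{i\pi H/2}a(\tfrac\pi2).
\]
Then
\begin{equation}\label{modscat}
\lim_{t\to\pm\infty}\bigl\|u(t)-e^{-i\Theta(t)}e^{it\Delta}u_\pm\bigr\|_{L^2}=0,
\end{equation}
and $|\widehat u(t,\xi)|^2\,d\xi\to|\widehat{u_\pm}(\xi)|^2\,d\xi$ weakly as $t\to\pm\infty$. In the limit $t\to-\infty$, one may replace $\Phi$ by $\Phi_1+\dots+\Phi_N$. Finally,
\begin{equation}\label{expansion}
\bigl\|u_+-\varphi-e^{i\pi H/2}a_1(\tfrac\pi2)\bigr\|_{X^{1/2}}\lesssim\|\varphi\|_{X^1}^5.
\end{equation}
\end{theorem}

\begin{definition}\label{D:scatter}
The \emph{ordinary} and \emph{modified scattering maps} are the maps $\S\varphi=u_+$ given by Theorem~\ref{T:short} (with $\sigma=1$) and Theorem~\ref{T:long}, respectively.
\end{definition}

In both cases $|\widehat{\S\varphi}|^2$ is the limiting momentum distribution of the solution, so it can be measured without knowing the outgoing phase correction.

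\begin{proof}[Proof of Theorem~\ref{T:long}]
Define the bounded increasing function
\[
\theta(\tau):=\int_{-\pi/2}^\tau(\cos s)^{\frac\gamma2-1}\,ds.
\]
Since $(\theta')^2=(\cos\tau)^{\gamma-2}$, Lemma~\ref{L:spaces}(iii) gives
\begin{equation}\label{kappa}
\|\kappa\ast(f\bar g)\|_{Y^\sigma}\lesssim M(\theta')^2\|f\|_{X^\sigma}\|g\|_{X^\sigma}.
\end{equation}
Until the series are summed, constants depend only on $d$ and $\gamma$.

\emph{Step 1: a time integral.} We claim that for all $k\geq1$ and $\tau\in I$,
\begin{equation}\label{time}
\biggl|\int_{\tau_k}^\tau(\theta')^2\theta^{2k-2}\,ds\biggr|\lesssim\tfrac1k\,\theta'(\tau)\,\theta(\tau)^{2k-1}.
\end{equation}
On $(-\frac\pi2,0]$ we have $\theta\sim(\cos\tau)^{\gamma/2}$, and so $\theta'\sim\theta^{1-2/\gamma}$. Thus for $\tau\leq0$ the left side is comparable to
\[
\biggl|\int_{\theta(\tau_k)}^{\theta(\tau)}r^{2k-1-2/\gamma}\,dr\biggr|\leq\frac{\theta(\tau)^{2k-2/\gamma}}{|2k-2/\gamma|}.
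\]
The inequality uses that $\theta(\tau_k)=0$ when $k>1/\gamma$, while $\theta(\tau_k)\geq\theta(\tau)$ when $k<1/\gamma$. As $|k-1/\gamma|\gtrsim k$ by \eqref{gamma}, the claim follows for $\tau\leq0$. On $[0,\frac\pi2)$ both $\theta$ and $\theta'$ increase. Hence the integral over $[0,\tau]$ is at most $\theta'(\tau)\theta(\tau)^{2k-1}/(2k-1)$, and the integral over $[\tau_k,0]$ is controlled by the case $\tau=0$.

\emph{Step 2: majorants.} Let $\eps=\|\varphi\|_{X^1}$. For $\sigma\in[0,1)$, write $\delta=1-\sigma$ and $Q=A\eps\theta(\tau)/\delta$. We show that for suitable constants $A,B>0$,
\begin{equation}\label{majorant}
\|a_k(\tau)\|_{X^\sigma}\leq\eps\,\frac{Q^{2k}}{(k+1)^2}\qtq{and}\|\Phi_k(\tau)\|_{Y^\sigma}\leq B\,\frac{\delta^2\theta'}{\theta}\,\frac{Q^{2k}}{(k+1)^3}
\end{equation}
for all $k\geq0$, $\tau\in I$, and $\sigma\in[0,1)$. This is clear for $k=0$. By \eqref{cauchy}, the first bound at an index $j$ implies
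\[
\|\nabla a_j\|_{X^\sigma}\lesssim\frac\eps\delta\,\frac{Q^{2j}}{j+1},
\]
and the second implies
\[
\|\nabla\Phi_j\|_{Y^\sigma}\lesssim B\,\frac{\delta\theta'}\theta\,\frac{Q^{2j}}{(j+1)^2}\qtq{and}
\|\Delta\Phi_j\|_{Y^\sigma}\lesssim B\,\frac{\theta'}\theta\,\frac{Q^{2j}}{j+1}.
\]

Suppose \eqref{majorant} holds for all indices less than $k$. We use Lemma~\ref{L:spaces}(ii), \eqref{kappa}, and the bound $\sum_{i+j=k}(i+1)^{-2}(j+1)^{-2}\lesssim(k+1)^{-2}$ to get
\begin{equation}\label{Ek}
\|E_k\|_{Y^\sigma}\lesssim(B^2+MA^{-2})\Bigl(\frac{\delta\theta'}\theta\Bigr)^2\frac{Q^{2k}}{(k+1)^2}.
\end{equation}
By \eqref{time}, the second bound in \eqref{majorant} therefore holds at index $k$ with $B$ replaced by $C(B^2+MA^{-2})$. Provided this constant is at most $B$, we next obtain
\begin{equation}\label{Fk}
\|F_k\|_{X^\sigma}\lesssim B\eps\,\frac{\theta'}\theta\,Q^{2k}\sum_{i+j=k}\frac{(i+1)+(j+1)}{(i+1)^2(j+1)^2}\lesssim B\eps\,\frac{\theta'}\theta\,\frac{Q^{2k}}{k+1}.
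\end{equation}
Since $\int_{-\pi/2}^\tau\frac{\theta'}\theta Q^{2k}\,ds=\frac1{2k}Q(\tau)^{2k}$, Lemma~\ref{L:spaces}(i) gives $\|a_k\|_{X^\sigma}\leq CB\eps Q^{2k}(k+1)^{-2}$. The constant $C$ is independent of $k$, $A$, and $B$. To close the induction, choose first $B$ with $CB\leq\frac12$, and then $A$ with $CMA^{-2}\leq\frac12B$.

\emph{Step 3: summation.} Take $\sigma=\frac12$, and take $\eps$ so small that $Q\leq\frac12$ on $\bar I$. By \eqref{majorant}--\eqref{Fk}, the series for $a$ and $\Phi$ converge as claimed, their sums solve \eqref{system}, and \eqref{expansion} holds. Lemma~\ref{L:spaces}(ii) shows that $e^{-i\Phi}a\in C(I;X^{1/2})$, and so $u$ solves \eqref{nls}. Moreover,
\[
e^{-it\Delta}\bigl[e^{i\Theta(t)}u(t)\bigr]=e^{i\tau H}a(\tau)\longrightarrow u_\pm\qtq{in $X^{1/2}$ as}t\to\pm\infty,
\]
which gives \eqref{modscat}. As $\tau\to-\frac\pi2$, we have
\[
\sum_{k>N}\|\Phi_k\|_{Y^{1/2}}\lesssim\theta'\theta^{2N+1}\sim(\cos\tau)^{(N+1)\gamma-1}\longrightarrow0,
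\]
so these terms may be omitted in that limit.

Finally, $\|\nabla_x\Theta(t)\|_{L^\infty}\lesssim\theta'(\tau)\cos\tau=\jt^{-\gamma/2}$. Together with \eqref{modscat}, this shows that for each $b\in\R^d$,
\[
\int e^{ib\cdot\xi}|\widehat u(t,\xi)|^2\,d\xi=\langle u(t),u(t,\cdot+b)\rangle\longrightarrow\langle u_\pm,u_\pm(\cdot+b)\rangle\qtq{as}t\to\pm\infty.
\]
The weak convergence now follows from L\'evy's continuity theorem.
\end{proof}

The solution just constructed is characterized by finitely many terms of its incoming asymptotics.

\begin{proposition}\label{P:unique}
In the setting of Theorem~\ref{T:long}, suppose $(\tilde a,\tilde\Phi)$ solves \eqref{system} near $\tau=-\frac\pi2$, and that for some $\sigma_1\in(0,\frac12]$,
\[
\Bigl\|\tilde a-\sum_{k\leq N}a_k\Bigr\|_{X^{\sigma_1}}+\cos\tau\,\Bigl\|\tilde\Phi-\sum_{k\leq N}\Phi_k\Bigr\|_{Y^{\sigma_1}}\lesssim(\cos\tau)^{(N+1)\gamma}.
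\]
Then $(\tilde a,\tilde\Phi)=(a,\Phi)$ near $\tau=-\frac\pi2$.
\end{proposition}

\begin{proof}
By \eqref{majorant}, the pair $(a,\Phi)$ obeys the same bound. Let $\sigma_0=\sigma_1/2$ and
\[
D(\tau,\sigma):=\|\tilde a-a\|_{X^\sigma}+(\theta')^{-1}\|\nabla(\tilde\Phi-\Phi)\|_{Y^\sigma}.
\]
Then $D\leq L\theta^{2N+1}$ for all $\sigma\leq\sigma_0$ and some $L$. Both amplitudes and their gradients are bounded in $X^{\sigma_0}$, and the first two spatial derivatives of both phases are $O(\theta')$ in $Y^{\sigma_0}$. Subtracting the equations and using Lemma~\ref{L:spaces}, we find
\[
D(\tau,\sigma)\lesssim\frac1{\sigma'-\sigma}\int_{-\pi/2}^\tau\Bigl[\theta'(s)+\frac{\theta'(s)^2}{\theta'(\tau)}\Bigr]D(s,\sigma')\,ds\qtq{for}\sigma<\sigma'\leq\sigma_0.
\]
As $2N+2>2/\gamma$, the computation in Step~1 gives
\[
\int_{-\pi/2}^\tau(\theta')^2\theta^{2N+1+n}\,ds\lesssim\tfrac1{n+1}\,\theta'\theta^{2N+2+n}\qtq{for all}n\geq0.
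\]
Taking $\sigma'=\sigma+\frac{\sigma_0-\sigma}{n+2}$, we deduce inductively that $D\leq L\theta^{2N+1}\bigl(\frac{C\theta}{\sigma_0-\sigma}\bigr)^n$ for every $n$. Thus $D(\tau,0)=0$ near $-\frac\pi2$. There $\tilde\Phi-\Phi$ is independent of $\tau$ by \eqref{system}, and it tends to zero as $\tau\to-\frac\pi2$.
\end{proof}

\begin{remark}\label{R:compare}
A kernel satisfying \eqref{old} is admissible with parameter $2$, and hence short-range. For small $\varphi\in X^1$, the profile $e^{-it\Delta}u(t)$ of Theorem~\ref{T:short} is small in $X^1\subset\Sch$, uniformly in $t$. By the dispersive estimate, $u$ and $|\nabla|^{\frac c2-1}u$ are small in $L_t^4L_x^{2d/(d-1)}$. The contraction estimate in the proof of \cite[Theorem~3.1]{CKMV1} then identifies $u$ with the solution constructed there. Thus our ordinary scattering map is the restriction to a smaller set of the map used in \cite{CKMV1, CKMV2}.
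\end{remark}

We turn to the cubic term of $\S$. For $f,g,h\in\Sch$ and $\nu\in\{0,1\}$, define $V_{f,g}(t)=K\ast\bigl(e^{it\Delta}f\,\overline{e^{it\Delta}g}\bigr)$ and
\begin{equation}\label{J}
\J_K^\nu(f,g,h):=\int_\R\Bigl\{\F\bigl[V_{f,g}(t)\,e^{it\Delta}h\bigr](0)-\nu\,V_{f,g}(t,0)\,\widehat h(0)\Bigr\}\,dt.
\end{equation}

\begin{proposition}[Born approximation]\label{P:Born}
Let $\S$ be the ordinary scattering map of a short-range kernel $K$ and let $\nu=0$, or let $\S$ be the modified scattering map of an admissible kernel $K$ and let $\nu=1$. Then the time integral in \eqref{J} converges absolutely, $|\J_K^\nu(f,g,h)|\lesssim|f|_\Sch|g|_\Sch|h|_\Sch$, and
\begin{equation}\label{Born}
\widehat{\S\varphi}(0)=\widehat\varphi(0)-i\J_K^\nu(\varphi,\varphi,\varphi)+\mathcal O\bigl(\|\varphi\|_{X^1}^5\bigr).
\end{equation}
\end{proposition}

\begin{proof}
For a function $U$ on $\R^d$, let
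\[
\Lambda_\tau(U,h):=\F\bigl[e^{i\tau H}(Ue^{-i\tau H}h)\bigr](0).
\]
Put $E(\tau)=\kappa\ast(e^{-i\tau H}f\,\overline{e^{-i\tau H}g})$, so that $E(\tau,y)=\sec^2\!\tau\;V_{f,g}(t,\jt y)$. By \eqref{mehler},
\begin{equation}\label{Jlens}
\J_K^\nu(f,g,h)=\int_I\bigl\{\Lambda_\tau(E(\tau),h)-\nu E(\tau,0)\widehat h(0)\bigr\}\,d\tau.
\end{equation}
Lemma~\ref{L:spaces}(iii) and the Leibniz rule give
\begin{equation}\label{Ebound}
\sum_{|\alpha|\leq2}\|\partial_y^\alpha E(\tau)\|_{Y^0}\lesssim\sec^2\!\tau\;\omega_K(\sec\tau)\,|f|_\Sch|g|_\Sch.
\end{equation}

Suppose $\nu=0$. As $|\Lambda_\tau(U,h)|\lesssim\|U\|_{Y^0}\|h\|_{X^0}$, the first two assertions follow from \eqref{Ebound}. The solution of \eqref{duhamel} satisfies $w=e^{-i\tau H}\varphi+\mathcal O(\|\varphi\|_{X^1}^3)$ in $C(\bar I;X^1)$. Substituting this into \eqref{duhamel} proves \eqref{Born}.

Suppose $\nu=1$. From \eqref{mehler} and $[H,U]=-\A_U$, we have
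\begin{equation}\label{Lambda}
\Lambda_{\pm\pi/2}(U,h)=U(0)\widehat h(0)\qtq{and}\partial_\tau\Lambda_\tau(U,h)=-i\F\bigl[e^{i\tau H}\A_Ue^{-i\tau H}h\bigr](0).
\end{equation}
In particular, $|\partial_\tau\Lambda_\tau(U,h)|\lesssim(\|\nabla U\|_{Y^0}+\|\Delta U\|_{Y^0})|h|_\Sch$. The distance from $\tau$ to the nearer endpoint of $I$ is comparable to $\cos\tau$. So by \eqref{Ebound}, the integrand in \eqref{Jlens} is $\mathcal O\bigl((\cos\tau)^{\gamma-1}|f|_\Sch|g|_\Sch|h|_\Sch\bigr)$, which is integrable.

Now take $f=g=h=\varphi$, so that $\Phi_1(\tau)=\int_0^\tau E(s)\,ds$. Using \eqref{recursion}, \eqref{Lambda}, and Fubini's theorem, we obtain
\begin{align*}
\F\bigl[e^{i\pi H/2}a_1(\tfrac\pi2)\bigr](0)&=i\int_I\int_0^\tau\partial_\tau\Lambda_\tau(E(s),\varphi)\,ds\,d\tau\\
&=i\int_I\bigl\{E(s,0)\widehat\varphi(0)-\Lambda_s(E(s),\varphi)\bigr\}\,ds=-i\J_K^1(\varphi,\varphi,\varphi).
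\end{align*}
The double integral converges absolutely by \eqref{Ebound}. In view of \eqref{expansion}, this proves \eqref{Born}.
\end{proof}

\section{Born approximation on frequency-localized inputs}\label{S:localized}

In this section, $K$ and $\nu$ are as in Proposition~\ref{P:Born}, and $\widehat f,\widehat g,\widehat h\in C_c^\infty(\R^d)$. Let $m_K(p)=\widehat K(-p)$. We have
\[
\widehat{V_{f,g}}(t,-p)=m_K(p)\int\widehat f(q)\,\overline{\widehat g(p+q)}\,e^{it(2p\cdot q+|p|^2)}\,dq.
\]
Hence the integrand in \eqref{J} equals $(2\pi)^{-d/2}(m_K,\Psi_t)$, where
\begin{equation}\label{Psi}
\Psi_t(p)=\int\widehat f(q)\,\overline{\widehat g(p+q)}\,\Bigl[\widehat h(p)e^{2itp\cdot q}-\nu\,\widehat h(0)e^{it(2p\cdot q+|p|^2)}\Bigr]\,dq.
\end{equation}

\begin{proposition}\label{P:resonant}
If $0\notin\supp\widehat h$, then
\begin{equation}\label{resonant}
\J_K^\nu(f,g,h)=\frac\pi{(2\pi)^{d/2}}\biggl(m_K,\ \frac{\widehat h(p)}{|p|}\int_{p^\perp}\widehat f(q)\,\overline{\widehat g(p+q)}\,dq\biggr).
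\end{equation}
When $d=1$, the integral over $p^\perp$ means evaluation at $q=0$.
\end{proposition}

\begin{proof}
The second term in \eqref{Psi} vanishes. Since $|p|\gtrsim1$ on $\supp\widehat h$, integration by parts in $q$ shows that $\Psi_t$ and all its derivatives decay rapidly in $t$. Thus $\int_\R\Psi_t\,dt$ converges in $C_c^\infty$. To evaluate it, write $q=s\frac p{|p|}+q'$ with $q'\in p^\perp$, and use $\iint F(s)e^{2it|p|s}\,ds\,dt=\frac\pi{|p|}F(0)$.
\end{proof}

In one dimension, \eqref{resonant} vanishes unless $\widehat f(0)\neq0$. Polarization will therefore force us to consider also a term whose last argument has nonzero mean. The phase correction cancels this term exactly.

\begin{proposition}\label{P:1d}
Let $d=1$ and $\widehat f(0)=1$. If $\widehat g$ and $\widehat h$ are both supported in $(0,\infty)$, or both in $(-\infty,0)$, then $\J_K^1(h,g,f)=0$.
\end{proposition}

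\begin{proof}
Let $\Psi_t$ be given by \eqref{Psi}, with $f$ and $h$ interchanged and $\nu=1$. Then $\int_{-T}^T\Psi_t(p)\,dt=T\,G(p,Tp)$, where
\[
G(p,r)=\int\widehat h(q)\,\overline{\widehat g(p+q)}\,\biggl[\widehat f(p)\,\frac{\sin(2rq)}{rq}-\frac{\sin\bigl(2r(q+\frac p2)\bigr)}{r(q+\frac p2)}\biggr]\,dq.
\]
On the support of the integrand, $q$ and $p+q$ lie in a compact subset of one open half-line. So $q$ and $q+\frac p2$ are bounded away from zero. It follows that $G$ is smooth and compactly supported in $p$, and integration by parts in $q$ shows that $G\in\Sch(\R^2)$. Moreover, $G(0,r)=0$, so $G(p,r)=p\,G_1(p,r)$ with $G_1\in\Sch(\R^2)$. Therefore
\[
\int_{-T}^T\Psi_t(p)\,dt=\chi_T(Tp),\qtq{where}\chi_T(r):=r\,G_1\bigl(\tfrac rT,r\bigr).
\]
The family $\{\chi_T\}_{T\geq1}$ is bounded in $\Sch(\R)$. By Lemma~\ref{L:spaces}(iii),
\[
\bigl|(m_K,\chi_T(T\,\cdot))\bigr|=\bigl|(K(T\,\cdot),\F^{-1}\chi_T)\bigr|\lesssim T^{-\gamma},
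\]
and the result follows on sending $T\to\infty$.
\end{proof}

\section{Proof of the main result}\label{S:proof}

We need one classical fact, a case of the Funk--Hecke theorem \cite[Section~3.4]{Groemer}. Let $d\geq2$ and let $P$ be a spherical harmonic of degree $\ell$. Then the mean of $P$ over $\mathbb S^{d-1}\cap p^\perp$ is $\lambda_\ell P(p/|p|)$, where
\begin{equation}\label{funk}
\lambda_{2n+1}=0\qtq{and}\lambda_{2n}=(-1)^n\prod_{j=1}^n\frac{2j-1}{2j+d-3}.
\end{equation}
In particular, $\lambda_\ell=-1$ if and only if $d=2$ and $\ell\equiv2\pmod4$.

\begin{proof}[Proof of Theorem~\ref{T}]
Let $W=K_1-K_2$ and $m=m_{K_1}-m_{K_2}$. By Lemma~\ref{L:spaces}(iii), $W(R\,\cdot)\to0$ in $\Sch'$ as $R\to\infty$. No nonzero polynomial has this property, so it suffices to prove that $m=0$ on $\R^d\setminus\{0\}$.

Let $\nu_j$ correspond to $\S_j$ as in Proposition~\ref{P:Born}, and set $\J=\J_{K_1}^{\nu_1}-\J_{K_2}^{\nu_2}$. We abbreviate $\J(\varphi)=\J(\varphi,\varphi,\varphi)$. The coefficient of $z_1\overline{z_2}z_3$ in $\J(z_1f+z_2g+z_3h)$ is $\J(f,g,h)+\J(h,g,f)$. Thus, if $\J(\varphi)=0$ for all $\varphi$ in a complex subspace of $\Sch$, then
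\begin{equation}\label{polar}
\J(f,g,h)+\J(h,g,f)=0
\end{equation}
for all $f,g,h$ in that subspace.

\emph{The case $d=1$.} Here $\nu_1=\nu_2=1$. Apply \eqref{Born} to $\eps\varphi$, divide by $\eps^3$, and let $\eps\to0$. This gives $\J(\varphi)=0$ for $\varphi\in X^1$, and then for all $\varphi\in\Sch$ by density and continuity. Choose $f,g,h$ as in Proposition~\ref{P:1d}, with $\widehat g=1$ on $\supp\widehat h$. By \eqref{polar} and Propositions~\ref{P:resonant} and~\ref{P:1d},
\[
\bigl(m,|p|^{-1}\widehat h(p)\bigr)=0.
\]
As $\widehat h$ is an arbitrary test function on either half-line, $m=0$ on $\R\setminus\{0\}$.

\emph{The case $d\geq2$.} It suffices to prove (ii). By \eqref{Born},
\begin{equation}\label{intensity}
\bigl|\widehat{\S_j\varphi}(0)\bigr|^2-|\widehat\varphi(0)|^2=2\Im\Bigl[\,\overline{\widehat\varphi(0)}\,\J_{K_j}^{\nu_j}(\varphi,\varphi,\varphi)\Bigr]+\mathcal O\bigl(\|\varphi\|_{X^1}^6\bigr).
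\end{equation}
Arguing as before, we deduce that $\Im[\,\overline{\widehat\varphi(0)}\J(\varphi)]=0$ for all $\varphi\in\Sch$. Take $\varphi=f+\eps e^{i\alpha}\psi$ with $\widehat f(0)=0$, divide by $\eps$, and let $\eps\to0$. This gives $\Im[e^{-i\alpha}\J(f)]=0$ for all $\alpha\in\R$, and so $\J(f)=0$. Consequently, \eqref{polar} holds whenever $\widehat f,\widehat g,\widehat h\in C_c^\infty(\R^d\setminus\{0\})$.

Fix a spherical harmonic $P$ of degree $\ell$. For $\rho\in C_c^\infty(0,\infty)$, define
\[
\mu(\rho)=\Bigl(m,\ |p|^{-1}\rho(|p|)\,P\bigl(\tfrac p{|p|}\bigr)\Bigr)\qtq{and}c(\rho)=\int_0^\infty\rho(r)\,r^{d-2}\,dr.
\]
Given $\rho_1,\rho_2\in C_c^\infty(0,\infty)$, supported in $[r_0,r_1]$ with $r_0>0$, take
\[
\widehat h(p)=\rho_1(|p|)\,P\bigl(\tfrac p{|p|}\bigr),\qquad\widehat f(q)=\rho_2(|q|),\qquad\widehat g=1\ \text{ on }\ \{r_0\leq|\xi|\leq2r_1\}.
\]
Since $|p+q|^2=|p|^2+|q|^2$ when $p\perp q$, the factor $\overline{\widehat g(p+q)}$ may be dropped from \eqref{resonant} for both terms in \eqref{polar}. Using polar coordinates in $p^\perp$ and \eqref{funk}, we obtain
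\[
c(\rho_2)\,\mu(\rho_1)+\lambda_\ell\,c(\rho_1)\,\mu(\rho_2)=0.
\]
Fix $\rho_*$ with $c(\rho_*)=1$. The choices $(\rho_1,\rho_2)=(\rho_*,\rho_*)$ and $(\rho,\rho_*)$ yield
\begin{equation}\label{mu}
(1+\lambda_\ell)\,\mu(\rho_*)=0\qtq{and}\mu(\rho)=-\lambda_\ell\,\mu(\rho_*)\,c(\rho).
\end{equation}
Thus $\mu\equiv0$ unless $\lambda_\ell=-1$. The functions $|p|^{-1}\rho(|p|)P(p/|p|)$ span a dense subspace of $C_c^\infty(\R^d\setminus\{0\})$. For $d\geq3$, we conclude that $m=0$ away from the origin, as required.

Finally, let $d=2$. Only the harmonics with $\ell\equiv2\pmod4$ survive, and these change sign under the rotation $O$ through a right angle. For them, \eqref{mu} shows that $\mu(\rho)$ is a multiple of $\int\rho\,dr$, which is invariant under $\rho\mapsto s\rho(s\,\cdot)$. Therefore
\[
m\circ O=-m\qtq{and}m(s\,\cdot)=m\qtq{on $\R^2\setminus\{0\}$, for all}s>0.
\]
It follows that $W+W\circ O$ and $W-s^2W(s\,\cdot)$ are polynomials. Their dilates tend to zero, so both vanish. This proves the assertion about general planar kernels made in the introduction.

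If $W$ is a measure near the origin, homogeneity shows that $|W|(B(0,r))$ is independent of $r$ for small $r$. Hence $W$ is a multiple of the Dirac mass near the origin, and so everywhere by homogeneity. Since $W\circ O=-W$, this multiple is zero.
\end{proof}

\begin{remark}\label{R:phase}
Changing the phase correction by convergent terms replaces $\S$ by a map of the form
\[
\widetilde\S\varphi=e^{i\beta_+(-i\nabla)}\,\S\bigl(e^{i\beta_-(-i\nabla)}\varphi\bigr),
\]
where the real symbols $\beta_\pm$ may depend on $K$ and $\varphi$. Suppose that $e^{i\beta_-(-i\nabla)}\varphi=\varphi+o(\|\varphi\|_{X^1})$ in $X^1$ as $\varphi\to0$. Then \eqref{intensity} holds for $\widetilde\S$ with error $o(\|\varphi\|_{X^1}^4)$, which is all that the proof requires. Thus, for $d\geq2$, Theorem~\ref{T} remains true after any such change, even if different changes are made for $K_1$ and $K_2$.

By contrast, part (ii) is false for $d=1$. Positive multiples of the Dirac mass give the defocusing cubic equation, which is completely integrable. Its momentum distributions at $t=\pm\infty$ coincide, both being determined by the modulus of the reflection coefficient \cite{DZ}. In one dimension one must therefore use the phase of the outgoing wave, and so fix a normalization.
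\end{remark}

\end{document}
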